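\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Je}{J_{\rm eff}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\SL}{S_{\rm L}}
\newcommand{\SR}{S_{\rm R}}

\begin{document}
\title{Exponential Decorrelation of the Domain-Wall Energy in the
Edwards-Anderson Ising Spin Glass in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domain-wall simulations in three and four dimensions indicate that any
magnetic field erases the zero-field order of a short-range spin glass
beyond a finite length. We prove this for ground states of the $\pm J$
Edwards-Anderson model in a uniform field, in every dimension and for every
field $H\neq0$. The correlation coefficient between the effective couplings
in field $H$ and in zero field decays exponentially with the size $L$, and
the overlap correlation decays exponentially with distance. At any positive
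temperature, in a Gaussian random field, the product of this coefficient and
the in-field stiffness decays faster than any power of $L$. In a uniform
field the effective boundary field is of exact order $L^{(d-1)/2}$ at all
temperatures. Whether a new order forms in the field is not decided.
\end{abstract}
\maketitle

What a weak magnetic field does to a short-range Ising spin glass (SG) is an
old and unsettled question. In mean-field theory an ordered phase persists
up to the de Almeida-Thouless (AT) line~\cite{AT}. In the droplet theory no
such phase exists~\cite{FH,BM}.

Relaxation experiments~\cite{Mattsson} and simulations of the
three-dimensional Edwards-Anderson (EA) model~\cite{EA,YK} have favored the
second view. A transition was later reported in four
dimensions~\cite{Janus}, while other work argues that it disappears below
six~\cite{VMS}. Sasaki, Hukushima, Yoshino and Takayama~\cite{SHYT} applied
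a numerical domain-wall renormalization group (DWRG) to the $\pm J$ model in
$d=3$ and $4$. They observed that the domain-wall free energy in a field
loses its correlation with the zero-field one beyond a crossover length.
From a scaling analysis they inferred that this length is finite for all
$H\ne0$, and that the SG phase is absent.

Rigorous results are of a different kind. Chatterjee proved that ground
states are chaotic under resampling of the \emph{bonds}~\cite{Chatterjee},
and Chen, Kim and Sen extended the method~\cite{CKS}. In a Gaussian field,
replica symmetry breaking has been proved locally in the limit
$d\to\infty$~\cite{ALMP}. Chaos in the \emph{field} has been studied by
replica methods and simulations~\cite{Kondor,Ritort}, but recent exact
work still takes it as a hypothesis~\cite{Nishimori}. We know of no earlier
proof of it for the EA model.

Here we prove that the crossover length of Ref.~\cite{SHYT} is finite at
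zero temperature, for the same lattice, couplings and uniform field. The
result holds for all $d\ge2$ and all $H\neq 0$, and it gives an exponential
law for the decay. We also obtain a version at positive temperature for
random fields, and the large-$L$ exponent of the effective field. No scaling
assumption or numerical input is used.

{\it The droplet prediction---}
Reversing a droplet of size $L$ is supposed to cost an energy $L^\theta$,
while the field can supply $HL^{d/2}$~\cite{FH,IM}. The two balance at
$L\sim H^{-1/\zeta}$, where $\zeta=d/2-\theta$. The theory draws two
conclusions: (i) the zero-field order is erased beyond a finite length, and
(ii) the system is a paramagnet beyond that length. Our theorems concern (i).

{\it Model and observables---}
Let $\Lambda=\{1,\dots,L\}\times(\mathbb Z/L\mathbb Z)^{d-1}$ with $L\ge3$
and nearest-neighbor bonds. As in Ref.~\cite{SHYT}, a boundary spin $\SL$ is
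bonded to every site of the first layer, and $\SR$ to every site of the last.
All sites of $\Lambda$ then have degree $2d$. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{e=\{x,y\}}J_eS_xS_y-\sum_{x\in\Lambda}h_xS_x .
\end{equation}
The $J_e$ are independent and symmetrically distributed, with $|J_e|\le1$.
The $\pm J$ model is the case $|J_e|=1$. The field is either uniform,
$h_x=H>0$, or Gaussian, with independent $h_x$ of mean $0$ and variance
$H^2$. We write $\E$ for the disorder average and $\|f\|^2=\E f^2$.

Let $F(\SL,\SR)=T\ln{\rm Tr}'e^{-{\cal H}/T}$, where the trace is over the
spins in $\Lambda$. At $T=0$, $F$ is minus the minimal energy. The effective
coupling and field are
\begin{equation}
\Je=\tfrac14\sum_{\SL,\SR}\SL\SR F,\qquad
\He=\tfrac14\sum_{\SL,\SR}\SL F .
\end{equation}
Both change sign when the $L^{d-1}$ bonds at $\SL$ are reversed. Their means
therefore vanish, and their widths are $\sigma_{\rm J}=\|\Je\|$ and
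$\sigma_{\rm H}=\|\He\|$. Reversing one bond changes either by at most $2$.
The Poincar\'e inequality for the signs of the bonds at $\SL$ thus gives the
familiar bound~\cite{FH,NS}
\begin{equation}
\sigma_{\rm J},\ \sigma_{\rm H}\le L^{(d-1)/2}.
\label{eq:surface}
\end{equation}
The main observable is the correlation coefficient
\begin{equation}
C(L,H)=\frac{\E[\Je(L,H)\Je(L,0)]}{\sigma_{\rm J}(L,H)\,\sigma_{\rm J}(L,0)},
\end{equation}
with the same couplings in both factors. We set $C=0$ if the denominator
vanishes.

We also treat $\langle S_xS_y\rangle$ on the torus $(\mathbb Z/L\mathbb Z)^d$
without boundary spins. At $T=0$ the bracket is the uniform average over
ground states. Distances are graph distances, and the distance to a bond is
the distance to its nearer end.

{\it Averaging over the field---}
Let $f(J,h)$ be either $\Je$ or $\langle S_xS_y\rangle$. Let $a,b$ be the two
marked vertices, that is, the boundary spins or $x,y$, and let $r$ be their
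distance. Thus $r=L+1$ for $\Je$. Given signs $\tau_x=\pm1$, put
$J^\tau_{xy}=\tau_x\tau_yJ_{xy}$. The substitution $S_x\to\tau_xS_x$ gives
\begin{equation}
f(J^\tau,\tau h)=\tau_a\tau_bf(J,h).
\label{eq:gauge}
\end{equation}
Let $g(J)=f(J,0)$. Since $J^\tau$ has the law of $J$, Eq.~(\ref{eq:gauge})
shows that $\E[fg]$ and $\|f\|$ do not change if a uniform field is replaced
by $h_x=H\epsilon_x$ with independent fair signs $\epsilon_x$. We make this
standard replacement. In both cases the fields are now independent and
symmetric. With $\bar f=\E_hf$ the average over the fields alone,
\begin{equation}
|\E[fg]|=|\E[\bar fg]|\le\|\bar f\|\,\|g\| .
\label{eq:CS}
\end{equation}
It remains to show that $\bar f$ is small.

Write $J_e=|J_e|s_e$ with independent fair signs $s_e$, and let
$D_ef=\frac12(f|_{s_e=1}-f|_{s_e=-1})$. Fix an integer $R\ge0$. Let $B(e)$ be
the set of sites within distance $R$ of $e$, and let $\cal E$ be the set of
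bonds whose ball $B(e)$ contains neither $a$ nor $b$.

We call $e\in\cal E$ \emph{$(p,\eta)$-screened} if there is a function
$\phi_e$ of the fields in $B(e)$ such that
\begin{equation}
\E_h\phi_e=1,\quad \E_h\phi_e^2\le1/p,\quad
\bigl|\E_{B(e)}[\phi_eD_ef]\bigr|\le\eta .
\label{eq:screen}
\end{equation}
Here $\E_{B(e)}$ averages only the fields in $B(e)$, and the last bound must
hold for all values of the remaining variables. The function $\phi_e$ may
depend on the couplings with both ends in $B(e)$, except for $J_e$.

{\bf Lemma 1.} {\it Let $m=2d(4R+2)^d$ and $n=r-2R-2$. If every bond of
$\cal E$ is $(p,\eta)$-screened, then}
\begin{equation}
\|\bar f\|\le\sqrt m\left(e^{-pn/2m}\|f\|+\eta\,|{\cal E}|^{1/2}\right).
\label{eq:damp}
\end{equation}

{\it Proof.} For $n\le0$ this follows from $\|\bar f\|\le\|f\|$, so let
$n\geq1$. Fix the magnitudes $|J_e|$ and expand
$\bar f=\sum_Xc_X\prod_{e\in X}s_e$ over sets $X$ of bonds.

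The first step is the parity argument of Refs.~\cite{Chatterjee,CKS}. For
$0\le k<r$, the $k$th cut consists of the bonds joining distance $k$ from $a$
to distance $k+1$. By Eq.~(\ref{eq:gauge}) and the symmetry of the fields,
reversing all bonds of a cut reverses $\bar f$. Hence $c_X=0$ unless $X$
meets every cut. The cuts with $R+1\le k\le r-R-2$ are disjoint and lie in
$\cal E$. So $c_X\neq0$ implies $|X\cap{\cal E}|\ge n$.

For $e\in\cal E$, at most $m$ bonds of $\cal E$, including $e$, have balls
that meet $B(e)$. We can therefore color $\cal E$ with $m$ colors so that
bonds of one color have disjoint balls. Every $X$ with $c_X\ne0$ contains at
least $n/m$ bonds of some color.

Fix a color and expand $f=\sum_Yf_Y\prod_{e\in Y}s_e$ in the signs of that
color only. By Parseval's identity, the total weight of the sets $X$ with at
least $n/m$ bonds of this color is
\begin{equation}
W=\E\sum_{|Y|\ge n/m}(\E_hf_Y)^2 .
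\end{equation}
It suffices to bound $\sqrt W$ by the parenthesis in Eq.~(\ref{eq:damp}).

Fix also the signs of all bonds not of this color. The $\phi_e$ of this
color are then fixed functions of disjoint sets of fields. Let
$\|\cdot\|_h$ be the $L^2$ norm over the fields, and define commuting
orthogonal projections
\begin{equation}
P_eu=\phi_e\frac{\E_{B(e)}[\phi_eu]}{\E_h\phi_e^2},\qquad
Q_Y=\prod_{e\in Y}(1-P_e).
\end{equation}
For the constant function $1$ we have
\[
\|Q_Y1\|_h^2=\prod_{e\in Y}\Bigl(1-\frac1{\E_h\phi_e^2}\Bigr)\le e^{-p|Y|}.
\]
Also $1-Q_Y\le\sum_{e\in Y}P_e$ as operators. Splitting $f_Y$ into $Q_Yf_Y$
and $(1-Q_Y)f_Y$ gives
\[
|\E_hf_Y|\le e^{-p|Y|/2}\|f_Y\|_h
+\Bigl(\sum_{e\in Y}\|P_ef_Y\|_h^2\Bigr)^{1/2}.
\]
For each $e$, the sum $\sum_{Y\ni e}\|P_ef_Y\|_h^2$ is the average of
$\|P_eD_ef\|_h^2$ over the signs of this color. It is at most $\eta^2$, by
Eq.~(\ref{eq:screen}) and $\E_h\phi_e^2\ge1$. Moreover
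$\E\sum_Y\|f_Y\|_h^2=\|f\|^2$. Minkowski's inequality now gives
$\sqrt W\le e^{-pn/2m}\|f\|+\eta|{\cal E}|^{1/2}$. \hfill$\square$

{\it Results at zero temperature---}
Let $\rho$ be the least positive integer with
\begin{equation}
(1+H/4d)^\rho>(4\rho+2)^d .
\label{eq:rho}
\end{equation}
It exists for every $H>0$, and $\rho=O(H^{-1}\ln H^{-1})$ as $H\to0$. In this
section $R=2\rho$, so that $m=2d(8\rho+2)^d$. Put
\begin{equation}
\ell(H)=2m\,2^{(4\rho+2)^d},\qquad A(H)=3\sqrt m .
\end{equation}

{\bf Theorem 1.} {\it Let $T=0$ and let the field be uniform. For all
$d\ge2$, $H>0$ and $L\ge3$,
\begin{equation}
|C(L,H)|\le A(H)\,e^{-L/\ell(H)} .
\label{eq:main}
\end{equation}
On the torus, for sites $x,y$ at distance $r$,
\begin{equation}
\bigl|\E[\langle S_xS_y\rangle_H\langle S_xS_y\rangle_0]\bigr|
\le A(H)\,e^{-r/\ell(H)} .
\label{eq:overlap}
\end{equation}
In both bounds the zero-field system may be taken at any temperature.}

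Summing Eq.~(\ref{eq:overlap}) over $x$ and $y$ shows that the site overlap
$q$ between the two systems obeys $\E\langle q^2\rangle=O(L^{-d})$. This is
the same order as for independent spins.

The proof rests on the following fact. However weak the field is, and
whatever the couplings are, some pattern of field signs cuts a given bond off
from the rest of the system.

{\bf Lemma 2.} {\it For $e\in\cal E$, let $\epsilon^*$ be a zero-field ground
state of the bonds with both ends in $B(e)$, with $e$ itself omitted. Suppose
that $h_x=H\epsilon^*_x$ on $B(e)$. Then every ground state of the whole
system equals $\epsilon^*$ at all sites at distance $\rho$ from $e$. This
holds for any $J_e$, any boundary spins, and any disorder outside $B(e)$.}

{\it Proof.} For a bond $e'=\{x,y\}$ inside $B(e)$ put
$K_{e'}=J_{e'}\epsilon^*_x\epsilon^*_y$. Let $G$ be a set of sites whose
distances from $e$ lie between $1$ and $R-1$. Its edge boundary $\partial G$
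lies inside $B(e)$ and does not contain $e$. The minimality of $\epsilon^*$
therefore gives
\begin{equation}
\sum_{e'\in\partial G}K_{e'}\ge0 .
\label{eq:stable}
\end{equation}

Let $S$ be a ground state of the whole system, and let
$\Delta=\{x\in B(e):S_x\ne\epsilon^*_x\}$. For $0\le k\le\rho$, let $G_k$
consist of the sites of $\Delta$ whose distance from $e$ lies in
$[\rho-k,\rho+k]$. Put $N_k=|G_k|$.

Take $k<\rho$, and let $M\subset\partial G_k$ be the set of bonds whose other
end is also in $\Delta$. That end belongs to $G_{k+1}\setminus G_k$, so
$|M|\le2d(N_{k+1}-N_k)$. We have $J_{e'}S_xS_y=K_{e'}$ on $M$, and
$J_{e'}S_xS_y=-K_{e'}$ on the rest of $\partial G_k$. Every spin in $G_k$
opposes its field. By Eq.~(\ref{eq:stable}), reversing $G_k$ changes the
energy by
\[
-2\sum_{e'\in\partial G_k}K_{e'}+4\sum_{e'\in M}K_{e'}-2HN_k
\le4|M|-2HN_k .
\]
This change cannot be negative. Hence $HN_k\le4d(N_{k+1}-N_k)$, and iteration
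gives
\[
(1+H/4d)^\rho N_0\le N_\rho\le|B(e)|\le(4\rho+2)^d .
\]
By Eq.~(\ref{eq:rho}) the integer $N_0$ is zero. \hfill$\square$

{\it Proof of Theorem 1.} Choose $\epsilon^*$ by a fixed rule in case of
degeneracy. It does not depend on $J_e$. Suppose that $\epsilon=\epsilon^*$
on $B(e)$. The sites at distance $\rho$ separate an interior, which contains
$e$, from an exterior, which contains $a$ and $b$. By Lemma 2 their spins are
the same for both signs of $J_e$ and all values of the boundary spins.

The minimization thus splits into independent interior and exterior problems.
In particular $F=F_{\rm in}(J_e)+F_{\rm out}(\SL,\SR)$, and $F_{\rm in}$
cancels from $\Je$. On the torus the set of ground states is a product, and
$\langle S_xS_y\rangle$ involves only its exterior factor. In both cases
$D_ef=0$.

Take $\phi_e$ to be $2^{|B(e)|}$ times the indicator that
$\epsilon=\epsilon^*$ on $B(e)$. Then Eq.~(\ref{eq:screen}) holds with
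$\eta=0$ and $p=2^{-(4\rho+2)^d}$. Since $\ell=2m/p\ge2R+2$, Lemma 1 gives
\begin{equation}
\|\bar f\|\le A\,e^{-r/\ell}\,\|f\| .
\label{eq:relative}
\end{equation}
Both claims follow from Eq.~(\ref{eq:CS}), using $\|f\|,\|g\|\le1$ for the
second. We used only the gauge covariance of $g$, which holds at every
temperature. \hfill$\square$

The decay cannot set in at a length that stays bounded as $H\to0$. Take the
$\pm J$ model at $T=0$ with $L$ odd. Sites of $\Lambda$ have even degree and
the boundary spins have odd degree, so
$\prod_eJ_eS_xS_y=\SL\SR\prod_eJ_e$. The number of broken bonds therefore has
opposite parity for parallel and antiparallel boundary spins. It follows that
$\Je(L,0)$ is an odd integer, and $\sigma_{\rm J}(L,0)\ge1$. Since
$|\Je(L,H)-\Je(L,0)|\le HL^d$, we obtain
\begin{equation}
C(L,H)\ge\sqrt{1-H^2L^{2d}}\qquad(HL^d<1).
\end{equation}
Let $L_{\rm cr}(H)$ be the largest odd $L$ with $|C|\ge1/2$. For small $H$,
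and constants $c,c'>0$ depending only on $d$, we have shown that
\begin{equation}
cH^{-1/d}\le L_{\rm cr}(H)\le\exp\bigl[c'(H^{-1}\ln H^{-1})^d\bigr].
\label{eq:window}
\end{equation}

{\it Results at positive temperature---}
For $T>0$ no finite field pins a spin exactly. A continuous field
distribution lets us cancel the thermal error to high order instead.

{\bf Theorem 2.} {\it Let $T>0$ and let the field be Gaussian with $H>0$. For
all $L\ge L_0(d,T,H)$,}
\begin{equation}
|C(L,H)|\,\sigma_{\rm J}(L,H)\le\exp\Bigl[-\frac{H}{9T}(\ln L)^{3/2}\Bigr].
\label{eq:thermal}
\end{equation}

{\it Proof.} Take $f=\Je$ and $R=0$, so that $B(e)=\{x,y\}$ consists of the
ends of $e$. Put $u=e^{-2h_x/T}$ and $v=e^{-2h_y/T}$. Sorting the trace by
$(S_x,S_y)$ gives
\[
F=J_e+T\ln\bigl[1+e^{-2J_e/T}(w_1u+w_2v)+w_3uv\bigr]+F',
\]
where $F'$ and the $w_i>0$ do not depend on $J_e$, and the $w_i$ do not
depend on $h_x,h_y$. Each end of $e$ has $2d-1$ other bonds, so
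$w_1,w_2\le e^{(4d-2)/T}$ and $w_3\le e^{8d/T}$.

Let $u_0=e^{-4d/T}/5$. For complex $u,v$ with $|u|,|v|\le u_0$, the square
bracket is within $1/2$ of $1$. The first term $J_e$ cancels from $\Je$.
Hence $G(u,v)=D_e\Je$ is analytic on this polydisc, with $|G|\le T$ and
$G(0,0)=0$, whatever the other variables are.

Set
\[
k=\lfloor\tfrac18\ln L\rfloor,\qquad t=\tfrac12H\sqrt{\ln L}-1,\qquad
\delta=e^{-2t/T}.
\]
For $0<u,v\le\delta$, the function $z\mapsto G(zu,zv)$ is analytic and
bounded by $T$ on $|z|\le u_0/\delta$. This radius exceeds $2k$ for large
$L$. The $k$th forward difference at $z=0$ equals the $k$th derivative at
some point of $[0,k]$. With $\lambda_j=(-1)^{j-1}\binom kj$, Cauchy's
estimate therefore gives
\begin{equation}
\Bigl|\sum_{j=1}^k\lambda_jG(ju,jv)\Bigr|
\le T\Bigl(\frac{2k\delta}{u_0}\Bigr)^{k}=:\eta .
\label{eq:difference}
\end{equation}
As $L\to\infty$, $\ln\eta=-(H/8T+o(1))(\ln L)^{3/2}$.

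Multiplying $u$ and $v$ by $j$ lowers both fields by $\frac T2\ln j$. Let
$I_j=[t,t+1]-\frac T2\ln j$, which lies in $[0,t+1]$ for $j\le k$ and large
$L$. With $\gamma$ the density of the field, define
\[
\phi_e=\sum_{j=1}^k\lambda_j\,
\frac{{\bf 1}[h_x\in I_j,\ h_y\in I_j]}{\gamma(h_x)\gamma(h_y)} .
\]
Then $\E_h\phi_e=\sum_j\lambda_j=1$. Averaging Eq.~(\ref{eq:difference})
uniformly over $(h_x,h_y)\in I_1^2$ gives $|\E_{B(e)}[\phi_eD_ef]|\le\eta$.
Finally, for large $L$,
\[
\E_h\phi_e^2\le4^k\,2\pi H^2e^{(t+1)^2/H^2}\le L^{1/2}.
\]

Lemma 1 thus applies with $p=L^{-1/2}$, $n=L-1$ and $|{\cal E}|\le dL^d$. By
Eq.~(\ref{eq:surface}), the first term of Eq.~(\ref{eq:damp}) is at most
$e^{-c\sqrt L}$ for large $L$, with $c=c(d)>0$. The second term is
$\exp[-(H/8T+o(1))(\ln L)^{3/2}]$. By Eq.~(\ref{eq:CS}), the left side of
Eq.~(\ref{eq:thermal}) is at most $\|\bar f\|$, which proves the claim.
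\hfill$\square$

{\it Results for the effective field---}
Reference~\cite{SHYT} found the law $\sigma_{\rm H}\propto L^{(d-1)/2}$ at
large $L$ in the Migdal-Kadanoff model. It also holds on the Euclidean
lattice.

{\bf Theorem 3.} {\it For the $\pm J$ model in a uniform field $H>0$, at any
$T\ge0$, there is a constant $c(d,T,H)>0$ such that
$cL^{(d-1)/2}\le\sigma_{\rm H}\le L^{(d-1)/2}$.}

{\it Proof.} The upper bound is Eq.~(\ref{eq:surface}). For the lower bound
we work with the uniform field itself. Let $e$ join $\SL$ to $x$, and let
$\psi(z)=T\ln[2\cosh(z/T)]$, with $\psi(z)=|z|$ at $T=0$. Summing over $S_x$
last gives $F=\psi(H+\SL J_e+u)+F'$. Here the cavity field $u$ and the term
$F'$ do not depend on $J_e$.

Reversing the other $2d-1$ bonds at $x$ sends $u$ to $-u$, so $u$ is
symmetric. Reversing them one at a time changes $u$ by at most $2$ per step.
Some intermediate pattern therefore has $|u|\le1$, and this event has
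probability at least $2^{1-2d}$.

Put $\Psi_u(z)=\frac12[\psi(u+z)+\psi(u-z)]$, which is even and convex in
$z$. The symmetry of $u$ gives
\[
\SL\,\E[J_eF]=\tfrac12\E\bigl[\Psi_u(H+1)-\Psi_u(|H-1|)\bigr].
\]
The bracket is nonnegative, and it is bounded away from zero on $|u|\le1$.
For $T>0$ this follows from strict convexity and compactness. For $T=0$ we
have $\Psi_u(z)=\max(|u|,|z|)$, and the bracket is at least $\min(H,1)$.

Hence $\E[J_e\He]\ge c$ for each of the $L^{d-1}$ bonds at $\SL$. These $J_e$
are orthonormal, so Bessel's inequality gives
$\sigma_{\rm H}^2\ge c^2L^{d-1}$. \hfill$\square$

{\it Interpretation of results---}
Any part of the effective coupling that can correlate with its zero-field
value must involve a bond in every layer. At $T=0$, each bond away from the
boundaries has a fixed probability of being cut off by a local alignment of
the field. Averaging over the field therefore costs a constant factor per
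unit length. The bound~(\ref{eq:relative}) is relative to $\|f\|$, so
Eq.~(\ref{eq:main}) holds whether the in-field stiffness grows or decays
with $L$.

Theorem 2 gives an alternative at each large size. Either the in-field
stiffness $\sigma_{\rm J}$ is smaller than any power of $L$, as the droplet
theory predicts, or its correlation with the zero-field stiffness is.

The theorems hold in all dimensions, including the high ones where an AT line
is widely expected. If such a line exists there, then neither the decay of
$C$ nor the exponent $(d-1)/2$ of $\sigma_{\rm H}$ can signal its absence.
Among the three DWRG observables, that question rests on $\sigma_{\rm J}$.

{\it Discussion and conclusions---}
We have proved statement (i) for ground states in a uniform field, with a
crossover length that is finite for every $H\neq 0$ and diverges as $H\to0$.
This replaces an extrapolation from small sizes in $d=3$ and $4$ by an
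exponential bound valid for all sizes and dimensions.
Equation~(\ref{eq:overlap}) also establishes the field-chaos hypothesis of
Ref.~\cite{Nishimori} on the torus when the in-field system is at $T=0$.

Three limitations remain. We have not proved statement (ii), so the absence
of an SG phase in a field is still open. The window~(\ref{eq:window}) does
not determine the exponent $\zeta$, and its upper end is far above the
predicted power law because the proof relies on rare, perfectly aligned
regions. Finally, the simulations of Ref.~\cite{SHYT} used a uniform field at
$T>0$, whereas our decorrelation results require either $T=0$ or a Gaussian
field.

\end{document}
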